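\documentclass{article}
\usepackage[a4paper,totalwidth=15cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Dsc}{\mathscr{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DX}{\mathbf{D}^{\mathrm{b}}(X)}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\IGr}{\mathsf{IGr}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\GL}{\mathsf{GL}}
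\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ker}{Ker}

\title{A short proof of Cattani's theorem\\ on the derived category of $\IGr(3,9)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cattani constructed a full rectangular Lefschetz collection of $\Sp_9$-equivariant objects on the odd isotropic Grassmannian $\IGr(3,9)$. We give a short proof of this theorem, for the same collection. Exceptionality rests on one numerical criterion, obtained on the ordinary Grassmannian. Fullness follows from an induction on pairs of integers between $0$ and $6$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

A full exceptional collection describes the bounded derived category of a smooth projective variety by finitely many objects. Kapranov \cite{Kap} found such collections on Grassmannians and quadrics. Dubrovin's conjecture, as refined by Kuznetsov and Smirnov \cite{KS}, predicts from quantum cohomology when a Fano variety has one of rectangular Lefschetz type. A natural test is the variety $\IGr(k,m)$ of $k$-planes isotropic for a skew form of maximal rank on $\CC^m$. Full collections have been constructed in the following cases:
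\begin{itemize}
\setlength\itemsep{0em}
\item $k=2$, by Kuznetsov \cite{Kuz} and Pech \cite{Pech};
\item $\IGr(3,8)$ by Guseva \cite{Gus} and $\IGr(3,10)$ by Novikov \cite{Nov20} (see also \cite{Nov25b});
\item all even $m$, by Guseva and Novikov \cite{GN}, who proved that the collections of \cite{KP} are full;
\item $\IGr(3,7)$ by Fonarev \cite{Fon37} and $\IGr(3,9)$ by Cattani \cite{Cat}.
\end{itemize}
This paper gives a simpler proof of the last result, which we now state.

Let $\psi$ be a skew form of rank $8$ on $V=\CC^9$, let $\Sp_9\subset\GL(V)$ be its stabilizer, and let $X=\IGr(3,V)$. Write $\cU$ for the tautological bundle and $\cO(1)=\det\cU^*$. For $\lambda=(\lambda_1\ge\lambda_2\ge\lambda_3)$, let $\cU^\lambda$ be the corresponding Schur functor of $\cU^*$. We abbreviate
\[
\cU^{a,-b}=\cU^{a,0,-b}\quad(a,b\ge0),\qquad\text{so that}\qquad \cU^{a,0}=S^a\cU^*,\quad \cU^{0,-b}=S^b\cU .
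\]
The construction starts from two ordered sets,
\begin{align*}
\bB_1&=\{\,\cU^{0,-2},\ \cU^{0,-1},\ \cU^{1,-1},\ \cU^{2,-1},\ \cU^{0,0},\ \cU^{1,0},\ \cU^{2,0}\,\},\\
\bB_2&=\{\,\cU^{0,-1},\ \cU^{1,-1},\ \cU^{2,-1},\ \cU^{0,0},\ \cU^{1,0},\ \cU^{2,0},\ \cU^{3,0}\,\},
\end{align*}
and from a bicomplex
\begin{equation}\label{eq:bicomplex}
\begin{tikzcd}[column sep=small]
\cE\colon&\wedge^3V^*\otimes\cO\ar[r]&\wedge^2V^*\otimes\cU^{1,0}\ar[r]&V^*\otimes\cU^{2,0}\ar[r]&\cU^{3,0}\\
\cF\colon&\wedge^2V^*\otimes\cU^{0,-1}\ar[r]\ar[u]&V^*\otimes\cU^{1,-1}\ar[r]\ar[u]&\cU^{2,-1}.\ar[u]&
\end{tikzcd}
\end{equation}
The rows $\cE$ and $\cF$ begin in degree $0$. They are truncated staircase complexes: each differential is the natural map $\wedge^jV^*\otimes\cO\to\wedge^{j-1}V^*\otimes\cU^*$ followed by the projection $\cU^*\otimes\cU^{a,-b}\to\cU^{a+1,-b}$. The vertical arrows form a nonzero morphism of complexes. In \S\ref{sec:H} we construct it from $\psi$ and show that it is unique up to a scalar. Let $\cH$ be its cone, that is, the totalization of \eqref{eq:bicomplex}. Let $\bB$ consist of $\cH$ followed by $\bB_1$.

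\begin{theorem}[{\cite[Theorem~1.4]{Cat}}]\label{thm:main}
The objects of $\bB$ are $\Sp_9$-equivariant, the sequence $\bB,\bB(1),\dots,\bB(6)$ is an exceptional collection, and
\[
\DX=\langle\,\bB,\bB(1),\bB(2),\bB(3),\bB(4),\bB(5),\bB(6)\,\rangle .
\]
\end{theorem}

The only earlier proof we know is that of \cite{Cat}, on which the first chapter of the thesis \cite{CatThesis} is based. Our proof labels the bundles $\cU^\lambda$ by unordered triples of integers, and makes three simplifications.

The main one concerns fullness. In \cite[\S5]{Cat} it is proved by running an algorithm from \cite{Nov20} for nine rounds, recording in diagrams which twists of $28$ bundles have been reached. We call two integers \emph{linked} if every triple containing them is generated by the collection. An induction on the distance shows that any two of $0,\dots,6$ are linked, and fullness follows at once.

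Second, we compute cohomology on $\Gr(3,9)$ instead of $\IGr(3,10)$. The Borel--Bott--Weil theorem for the symplectic group and the Littlewood--Richardson rule are then not needed, and Proposition~\ref{prop:ext} replaces the separate computations of \cite[\S4.1]{Cat}.

Third, we define the morphism $\cF\to\cE$ by a formula. Equivariance is then evident, without any general theorem on linearizing exceptional objects. The formula also shows that $\cH[-1]$ is a vector bundle, for which \cite{Cat} gives a sketch.

Several ingredients come from earlier work and are reproved here. The symplectic relation (Lemma~\ref{lem:symp}), and the idea of combining it with staircase complexes, are from \cite{Nov20} and \cite[\S5]{Cat}. Staircase complexes are due to Fonarev \cite{Fon13}; see also \cite{DS} and the generalization in \cite[\S3]{GN}. We need only the Koszul complex behind them. The plan of studying $\cH$ through its rows follows \cite[\S4.2]{Cat}, which builds on \cite{Gus}. Our formula for $\cF\to\cE$ is an analogue of one given by Novikov on $\IGr(2,2n)$ \cite[\S2.2]{Nov25a}.

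\paragraph{Overview of the work.} Sections~\ref{sec:exc} and~\ref{sec:coh} state the standard facts we use and prove a vanishing lemma. Exceptionality and equivariance are proved in Section~\ref{sec:exceptionality}, and fullness in Section~\ref{sec:full}. No result of \cite{Cat} is assumed.

\paragraph{Notation.} The ground field is $\CC$, and $G=\Gr(3,V)$. We put $|\lambda|=\lambda_1+\lambda_2+\lambda_3$ and $\cU^\perp=\Ker(V^*\otimes\cO\to\cU^*)$. The dimension of a graded space is its total dimension. An object is \emph{acyclic} if its hypercohomology vanishes.

\section{Exceptional collections}\label{sec:exc}

For a set of objects $\bS\subset\DX$, let $\langle\bS\rangle$ be the triangulated subcategory it generates. Let $\bS^\perp$ be the triangulated subcategory of all $A$ with $\Ext^\bullet(\bS,A)=0$. A sequence $E_1,\dots,E_r$ is an \emph{exceptional collection} if $\Ext^\bullet(E_i,E_i)=\CC$ and $\Ext^\bullet(E_j,E_i)=0$ for $j>i$. It is \emph{full} if $\Dsc=\langle E_1,\dots,E_r\rangle$ equals $\DX$. The subcategory $\Dsc$ is admissible \cite{Bon}, so fullness is equivalent to $\Dsc^\perp=0$. This holds if $\Dsc$ contains all $\cO(l)$, because the powers of an ample line bundle form a spanning class \cite[Corollary~3.19]{Huy}.

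We say that $A$ is \emph{built from} a finite list of objects if it is an iterated extension of shifts of them, each member of the list being used once. For example, a bounded complex is built from its terms. A triangulated subcategory which contains $A$ and all members of the list but one also contains the remaining member.

\section{Cohomology on the isotropic Grassmannian}\label{sec:coh}

The variety $X\subset G$ is the zero locus of $\psi\in\HH^0(G,\wedge^2\cU^*)$, and it is smooth of codimension $3$ \cite[Proposition~4.1]{Mih}. So $\cO_X$ has the Koszul resolution $\wedge^\bullet(\wedge^2\cU)$, and $\omega_X=\cO(-7)$ by adjunction.

\subsection{Schur functors and triples}

Pieri's formula \cite[\S2.3]{Wey} says that $\cU^\lambda\otimes S^k\cU^*$ is the multiplicity-free sum of the $\cU^\gamma$ with
\[
\gamma_1\ge\lambda_1\ge\gamma_2\ge\lambda_2\ge\gamma_3\ge\lambda_3,\qquad|\gamma|=|\lambda|+k .
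\]
For $\cU^\lambda\otimes S^k\cU$, exchange $\lambda$ and $\gamma$ in these conditions. Thus $S^k\cU^*$ raises each entry of a weight by an amount between $0$ and $k$, and $S^k\cU$ lowers it by such an amount. A special case is
\begin{equation}\label{eq:pieri}
S^a\cU^*\otimes S^b\cU=\bigoplus_{t=0}^{\min(a,b)}\cU^{a-t,-(b-t)} .
\end{equation}

Let $\pi\colon\Fl\to G$ be the bundle of complete flags $0=\cU_0\subset\cU_1\subset\cU_2\subset\cU_3=\pi^*\cU$, and put $\cL_i=(\cU_i/\cU_{i-1})^*$. For any integers $x,y,z$ define the \emph{triple}
\[
[x,y,z]=R\pi_*\big(\cL_1^{x-1}\otimes\cL_2^{y}\otimes\cL_3^{z+1}\big).
\]
We use the same symbol for its derived restriction to $X$. We need the following cases of Bott's theorem for the general linear group.

\begin{theorem}[{Bott, see \cite[\S4.1]{Wey}}]\label{thm:bott}
\leavevmode
\begin{enumerate}
\item A triple with two equal entries is zero. Permuting the entries of a triple changes it only by a shift. If $x>y>z$, then $[x,y,z]=\cU^{x-1,y,z+1}$.
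\item If one of $x,y,z$ lies in $\{-7,\dots,-2\}$, then $[x,y,z]$ is acyclic on $G$. The spaces $\HH^\bullet(G,\cO)$ and $\HH^\bullet(G,[0,-1,-8])$ are one-dimensional.
\end{enumerate}
\end{theorem}

Part (2) is Bott's rule applied to the sequence $(x,y,z,-2,-3,\dots,-7)$.

\subsection{The Koszul complex}

\begin{lemma}\label{lem:koszul}
\leavevmode
\begin{enumerate}
\item Fix $y,z\in\ZZ$. If a triangulated subcategory of $\DX$ contains $[x,y,z]$ for nine consecutive values of $x$, then it contains $[x,y,z]$ for all $x$.
\item The complex $\cE$ is built from copies of $\cU^{0,-d}(-1)$, $0\le d\le3$, with exactly one copy for $d=3$. The complex $\cF$ is built from copies of $\cO(-1)$ and of $\cU^{1,-d}(-2)$, $0\le d\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The surjection $V^*\otimes\cO\to\cL_1$ on $\Fl$ gives an exact Koszul complex
\[
0\to\wedge^9V^*\otimes\cL_1^{-9}\to\dots\to V^*\otimes\cL_1^{-1}\to\cO\to0 .
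\]
Twist it by $\cL_1^{x-1}\otimes\cL_2^y\otimes\cL_3^{z+1}$. Its terms then have direct images $\wedge^jV^*\otimes[x-j,y,z]$, for $0\le j\le9$. Since $\wedge^0V^*$ and $\wedge^9V^*$ are lines, each of the two extreme triples is generated by the other nine. This proves (1).

Now take $(x,y,z)=(a+1,0,-b-1)$ with $(a,b)=(3,0)$ or $(2,1)$. The terms with $j\le a$ have no higher direct images, and they push forward to $\cE$ or $\cF$ respectively. By exactness, this row is built from the direct images of the terms with $j>a$. For $\cE$ these are multiples of $[t,0,-1]$, $-5\le t\le0$, and $t=-5$ corresponds to $j=9$. For $\cF$ they are multiples of $[t,0,-2]$, $-6\le t\le0$. Reordering the entries gives (2).
\end{proof}

\subsection{Vanishing}

\begin{lemma}\label{lem:vanish}
Let $\lambda_2\ge-5$ and $\lambda_3<0$. If $\lambda_2-\lambda_3\le4$, or if $\lambda=(-j,-j,-j-5)$ with $j\ge1$, then $\cU^\lambda$ is acyclic on $X$. Moreover, $\HH^\bullet(X,\cU^{0,-1,-6})$ and $\HH^\bullet(X,\cO)$ are one-dimensional.
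\end{lemma}

\begin{proof}
The bundle $\pi^*\wedge^2\cU$ is filtered by the three line bundles $\cL_i^{-1}\otimes\cL_k^{-1}$, $i<k$. By the Koszul resolution of $\cO_X$ and the projection formula, the object $[x,y,z]\otimes\cO_X$ on $G$ is built from the eight triples
\[
[x-\delta_1,\,y-\delta_2,\,z-\delta_3],\qquad\delta_1\delta_2\delta_3\in\{000,\ 110,\ 101,\ 011,\ 211,\ 121,\ 112,\ 222\}.
\]
We apply Theorem~\ref{thm:bott} to them.

Put $(x,y,z)=(\lambda_1+1,\lambda_2,\lambda_3-1)$, so that $y\ge-5$ and $z\le-2$. If $y$ or $z$ lies in $\{-5,\dots,-2\}$, all eight triples are acyclic. Otherwise $y\ge-1$ and $z\le-6$, and the hypothesis leaves only $[x,-1,-6]$ and $[0,-1,-7]$. We treat these together with $\cU^{0,-1,-6}=[1,-1,-7]$.

Since $y=-1$, only the triples with $\delta_2=0$ can contribute. These are $[x,-1,z]$, which is acyclic, and $[x-1,-1,z-1]$. In our three cases the latter is, respectively, acyclic, zero, and equal to $[0,-1,-8]$.

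For $\cO=[1,0,-1]$ only $\delta_3=0$ can contribute. This leaves $\cO_G$ and $[0,-1,-1]=0$.
\end{proof}

\section{Exceptionality}\label{sec:exceptionality}

From now on all objects are on $X$.

\subsection{Two collections}

\begin{proposition}\label{prop:ext}
Let $a,b,c,d\ge0$ and $0\le l\le3$. Put $s=a+d+\min(b,c)$, and assume that
\begin{equation}\label{eq:criterion}
s\le4,\qquad\text{or}\qquad s=5\ \text{ and }\ b=c<l .
\end{equation}
Then
\[
\Ext^\bullet(\cU^{a,-b}(l),\cU^{c,-d})=
\begin{cases}
0&\text{if $l>0$, or $a>c$, or $b<d$,}\\
\CC&\text{if $l=0$ and $(a,b)=(c,d)$.}
\end{cases}
\]
In addition, $\Ext^\bullet(\cU^{2,-1}(1),\cU^{0,-3})$ is one-dimensional.
\end{proposition}

\begin{proof}
In all cases $s\le5$. We must compute the cohomology of $\cU^\gamma(-l)$ for the summands $\cU^\gamma$ of $\cU^{b,-a}\otimes\cU^{c,-d}$. Put $m=\min(b,c)$. By \eqref{eq:pieri}, $\cU^\gamma$ is a summand of
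\[
(S^b\cU^*\otimes S^c\cU^*)\otimes(S^a\cU\otimes S^d\cU).
\]
By Pieri's formula, $\gamma$ is obtained by lowering a weight $(b+c-t,t,0)$ with $0\le t\le m$. It is also obtained by raising a weight $(0,-t,t-a-d)$ with $0\le t\le\min(a,d)\le2$. Hence
\[
-2\le\gamma_2\le m,\qquad -a-d\le\gamma_3\le0 .
\]
Applying \eqref{eq:pieri} to just one of the two factors gives, in the same way, $\gamma_3\le c-a$ and $\gamma_3\le b-d$.

Put $\lambda=\gamma-(l,l,l)$. Then $\lambda_2\ge-5$ and $\lambda_2-\lambda_3\le s$. If $\lambda_2-\lambda_3=5$, then $\gamma_2=m$ and $\gamma_3=-a-d$, so $|\gamma|=b+c-a-d$ forces
\begin{equation}\label{eq:extreme}
\gamma=(\max(b,c),\,m,\,m-5).
\end{equation}
When $b=c<l$, this means $\lambda=(-j,-j,-j-5)$ with $j\ge1$. So under \eqref{eq:criterion}, every summand with $\lambda_3<0$ is acyclic by Lemma~\ref{lem:vanish}.

If $l>0$, or $a>c$, or $b<d$, all summands have $\lambda_3<0$. If $l=0$ and $(a,b)=(c,d)$, then $|\lambda|=0$. The only summand with $\lambda_3\ge0$ is then $\cO$, which occurs once by Schur's lemma.

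In the last assertion, Lemma~\ref{lem:vanish} disposes of all summands except \eqref{eq:extreme}, which is $\gamma=(1,0,-5)$. It occurs once in $\cU^{1,0,-2}\otimes S^3\cU$ and contributes $\HH^\bullet(X,\cU^{0,-1,-6})$.
\end{proof}

\begin{corollary}\label{cor:two}
Both $\bB_1$ and $\bB_2$ are exceptional collections. For all $A,A'\in\langle\bB_1\cup\bB_2\rangle$ and $1\le l\le6$ we have $\Ext^\bullet(A(l),A')=0$.
\end{corollary}

\begin{proof}
Let $A=\cU^{a,-b}$ and $A'=\cU^{c,-d}$ lie in $\bB_1\cup\bB_2$. If $d\le1$, then $s\le a+b+1\le4$. If $d=2$, then $c=0$ and $s=a+2$. So $s\le4$ unless $(A,A')=(\cU^{3,0},\cU^{0,-2})$, in which case $s=5$ and $b=c=0$.

This pair lies in neither $\bB_1$ nor $\bB_2$, and whenever $A$ comes after $A'$ we have $b<d$ or $a>c$. Proposition~\ref{prop:ext} therefore gives the first claim, and the second for $l=1,2,3$. Serre duality exchanges $(A,A',l)$ with $(A',A,7-l)$, which covers $l=4,5,6$.
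\end{proof}

\subsection{Properties of \texorpdfstring{$\cH$}{H}}\label{sec:H}

\begin{lemma}\label{lem:phi}
The complexes $\cE$ and $\cF$ are quasi-isomorphic to vector bundles, and $\psi$ induces an $\Sp_9$-equivariant surjection $\phi\colon\cF\to\cE$ between them.
\end{lemma}

\begin{proof}
Let $K_p=\{\wedge^pV^*\otimes\cO\to\dots\to S^p\cU^*\}$ be the Koszul resolution of $\wedge^p\cU^\perp$. Then $\cE=K_3\cong\wedge^3\cU^\perp$. By \eqref{eq:pieri}, $\cF$ is the quotient of $\cU\otimes K_2$ by the subcomplex $K_1[-1]$, embedded by multiplication with $\mathrm{id}\in\cU\otimes\cU^*$. So $\cF$ is a vector bundle, fitting in an extension
\[
0\to\cU\otimes\wedge^2\cU^\perp\to\cF\to\cU^\perp\to0 .
\]
Let $U\in X$ have basis $u_1,u_2,u_3$. The fibre of $\cF$ at $U$ consists of the tensors
\[
\xi=\sum u_i\otimes\omega_i\in U\otimes\wedge^2V^*\qquad\text{with}\qquad\omega_i(u_j,-)=\delta_{ij}\,v\quad\text{for some }v\in U^\perp,
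\]
and the map to $U^\perp$ is $\xi\mapsto v$. Put $\psi_i=\psi(u_i,-)\in U^\perp$ and
\[
\phi(\xi)=\psi\wedge v+\sum\psi_i\wedge\omega_i\in\wedge^3V^* .
\]
The contraction of $\phi(\xi)$ with $u_j$ is $\psi_j\wedge v-\psi_j\wedge v=0$, so $\phi(\xi)\in\wedge^3U^\perp$. The formula does not depend on the basis, and it defines an $\Sp_9$-equivariant morphism.

For surjectivity, let $N=\{\psi_1=\psi_2=\psi_3=0\}/U\subset V/U$. The tensors with $v=0$ map onto $\sum\psi_i\wedge(\wedge^2U^\perp)$, which is the kernel of the restriction $\wedge^3U^\perp\to\wedge^3N^*$. For any $\xi$, the restriction of $\phi(\xi)$ is $\psi_N\wedge v|_N$, where $\psi_N$ is the form induced by $\psi$. If $\Ker\psi\subset U$, then $\dim N=4$ and $\psi_N$ is nondegenerate. Otherwise $\dim N=3$ and $\psi_N\ne0$. In both cases $\psi_N\wedge N^*=\wedge^3N^*$.
\end{proof}

We set $\cH=\Cone(\phi)\cong(\Ker\phi)[1]$, an $\Sp_9$-equivariant object. Part (2) below shows that it is the object described in the introduction.

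\begin{proposition}\label{prop:H}
\leavevmode
\begin{enumerate}
\item We have $\Ext^\bullet(\cF,\cE)=\CC\phi$ and $\cH\in\bB_1^\perp$.
\item Up to a scalar there is exactly one nonzero morphism of complexes from the lower row of \eqref{eq:bicomplex} to the upper row, and it induces $\phi$.
\item The object $\cH$ is exceptional, and $\langle\bB\rangle=\langle\bB_1\cup\bB_2\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\bS=\bB_1\setminus\{\cU^{2,-1}\}=\{\cU^{a,-b}\mid a+b\le2\}$. We first show that $\cE,\cF\in\bS^\perp$. Take $\cU^{a,-b}\in\bS$ and apply Proposition~\ref{prop:ext} to the bundles listed in Lemma~\ref{lem:koszul}(2).
\begin{itemize}
\item For $\cU^{0,-d}(-1)$ we have $(c,l)=(0,1)$ and $s=a+d\le5$. Equality forces $(a,b)=(2,0)$, so \eqref{eq:criterion} holds. This settles $\cE$, and also the bundle $\cO(-1)$ in the list for $\cF$.
\item For $\cU^{1,-d}(-2)$ and $b>0$ we have $(c,l)=(1,2)$ and $s=a+d+1\le5$. Equality forces $(a,b)=(1,1)$, so \eqref{eq:criterion} holds. This settles $\cF$ when $b>0$.
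\end{itemize}
When $b=0$, we have $\Ext^\bullet(\cU^{a,0},\cF)=0$ because the bundles in the lower row of \eqref{eq:bicomplex} precede $\cU^{a,0}$ in $\bB_1$. Thus $\cE$, $\cF$ and $\cH$ lie in $\bS^\perp$.

The first two terms of $\cF$ lie in $\langle\bS\rangle$, so
\begin{equation}\label{eq:reduce}
\Ext^\bullet(\cF,A)\cong\Ext^\bullet(\cU^{2,-1}[-2],A)\qquad\text{for all }A\in\bS^\perp .
\end{equation}
For $A=\cF$ the right side is one-dimensional, since $\bB_1$ is exceptional. For $A=\cE$ it is one-dimensional by Lemma~\ref{lem:koszul}(2) and Proposition~\ref{prop:ext}: here $s=2+d$, so only the single copy of $\cU^{0,-3}(-1)$ contributes. Hence $\Ext^\bullet(\cF,\cF)=\CC\,\mathrm{id}$ and $\Ext^\bullet(\cF,\cE)=\CC\phi$. Composition with $\phi$ is an isomorphism between these spaces, so $\Ext^\bullet(\cF,\cH)=0$. Now \eqref{eq:reduce} gives $\Ext^\bullet(\cU^{2,-1},\cH)=0$.

(2) Write $\cF^i$ and $\cE^i$ for the terms of the rows. Proposition~\ref{prop:ext} gives $\Ext^\bullet(\cU^{a,-1},\cU^{c,0})=0$ for $c<a\le2$. So the spectral sequence
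\[
E_1^{p,q}=\bigoplus_i\Ext^q(\cF^i,\cE^{i+p})\ \Longrightarrow\ \Ext^{p+q}(\cF,\cE)
\]
lies in the first quadrant. Therefore $\Hom(\cF,\cE)=\CC\phi$ equals $E_2^{0,0}$, which is the space of morphisms of complexes.

(3) By (2), $\cH$ is a complex whose last term is $\cU^{3,0}$, in degree $3$. Its other terms are sums of bundles from $\bB_1\cap\bB_2$. This gives $\langle\bB\rangle=\langle\bB_1\cup\bB_2\rangle$. Using first (1) and then the exceptionality of $\bB_2$, we get
\[
\Ext^\bullet(\cH,\cH)\cong\Ext^\bullet(\cU^{3,0}[-3],\cH)\cong\Ext^\bullet(\cU^{3,0},\cU^{3,0})=\CC .\qedhere
\]
\end{proof}

By Corollary~\ref{cor:two} and Proposition~\ref{prop:H}, the sequence $\bB,\bB(1),\dots,\bB(6)$ is an exceptional collection. Its objects are $\Sp_9$-equivariant, since $\cH$ and all $\cU^\lambda$ are. It remains to prove fullness.

\section{Fullness}\label{sec:full}

\subsection{The symplectic relation}

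\begin{lemma}\label{lem:symp}
If $a+b\ge3$, then $\cU^{a,-b}$ lies in the triangulated subcategory generated by the other bundles $\cU^{i,-j}$ with $i+j\le a+b$.
\end{lemma}

\begin{proof}
Extend $\psi$ to a symplectic form on $W=V\oplus\CC$. Let $\cU'\subset W\otimes\cO$ be the orthogonal of $\cU$. There are exact sequences
\[
0\to\cU\to\cU'\to\cS\to0,\qquad0\to\cU'\to W\otimes\cO\to\cU^*\to0,
\]
where $\cS$ is a symplectic bundle of rank $4$. Put $p=a+b$. The Koszul complex of the first sequence resolves $\wedge^p\cS$ by the bundles $\wedge^{p-j}\cU'\otimes S^j\cU$. That of the second resolves $\wedge^q\cU'$ by the bundles $\wedge^{q-i}W\otimes S^i\cU^*$. So $\wedge^p\cS$ is built from
\[
\wedge^{p-i-j}W\otimes S^i\cU^*\otimes S^j\cU,\qquad i+j\le p .
\]
By \eqref{eq:pieri}, it is built from copies of the $\cU^{i,-j}$ with $i+j\le p$, and $\cU^{a,-b}$ occurs exactly once. On the other hand, since $p\ge3$, the bundle $\wedge^p\cS$ is isomorphic to $\cS$, $\cO$ or $0$. It therefore lies in $\langle\cU,\cO,\cU^*\rangle$, and the claim follows.
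\end{proof}

\subsection{Strategy}

Let $\Dsc=\langle\bB,\dots,\bB(6)\rangle$ and $I=\{0,\dots,6\}$. For $x>y>z$, call $y$ the \emph{centre} and $x-z$ the \emph{width} of $[x,y,z]$. By Theorem~\ref{thm:bott},
\[
\cU^{a,-b}(y)=[\,y+a+1,\ y,\ y-b-1\,]
\]
has centre $y$ and width $a+b+2$. Whether a triple lies in $\Dsc$ does not depend on the order of its entries.

\begin{defn}
Two integers $y,z$ are \emph{linked} if $[x,y,z]\in\Dsc$ for all $x\in\ZZ$.
\end{defn}

This relation is symmetric and reflexive. By Lemma~\ref{lem:koszul}(1), to link $y$ and $z$ it suffices to find nine consecutive values of $x$ with $[x,y,z]\in\Dsc$. The following rules supply them.

\begin{lemma}\label{lem:rules}
Let $x>y>z$ with $y\in I$. Each of the following conditions implies $[x,y,z]\in\Dsc$.
\begin{enumerate}
\item[\textup{(A)}] The width is at most $4$, or the width is $5$ and $y-z\le2$.
\item[\textup{(B)}] All other triples with centre $y$ and width at most $x-z$ lie in $\Dsc$.
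\item[\textup{(C)}] The centre $y$ is linked to every integer strictly between $z$ and $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triples in (A) are the bundles of $(\bB_1\cup\bB_2)(y)$, which lie in $\Dsc$ by Proposition~\ref{prop:H}(3). Rule (B) follows from (A) for width at most $4$, and from Lemma~\ref{lem:symp} otherwise. Finally, (C) implies (B). Indeed, any other triple $[x',y,z']$ with centre $y$ and $x'-z'\le x-z$ has $y<x'<x$ or $z<z'<y$, so it contains a linked pair.
\end{proof}

\subsection{Proof of fullness}

\begin{proposition}\label{prop:linked}
Any two elements $z<y$ of $I$ are linked.
\end{proposition}

\begin{proof}
We use induction on $y-z$, and treat $(y,z)=(3,0)$ first among the pairs at distance $3$.

\smallskip\noindent\emph{Distance $1$.} Rule (A) gives $[x,y,z]\in\Dsc$ for the nine values $z-3\le x\le z+5$.

It follows that
\begin{equation}\label{eq:five}
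\text{every triple of width at most $5$ with centre $t\in\{0,\dots,5\}$ lies in $\Dsc$.}
\end{equation}
Indeed, (A) omits only $[t+1,t,t-4]$ and $[t+2,t,t-3]$. The first contains a linked pair, and then (B) gives the second.

\smallskip\noindent\emph{Distance $2$.} Rule (A) covers $z-2\le x\le z+5$, and \eqref{eq:five} covers $x=z-3$.

\smallskip\noindent\emph{The pair $(3,0)$.} Here \eqref{eq:five} covers $-2\le x\le5$. Since $3$ is linked to $1,\dots,5$, rule (C) covers $x=6$.

\smallskip\noindent\emph{All other pairs.} Now $y-z\ge3$, $y\ge4$ and $z\le3$. We have
\[
\text{$y$ is linked to every $x$ with $z<x\le6$,}\qquad\text{$z$ is linked to every $x$ with $0\le x<y$,}
\]
because each of these pairs is either $\{0,3\}$ or at distance less than $y-z$. So $[x,y,z]\in\Dsc$ for $0\le x\le6$. The same two statements are condition (C) for $[7,y,z]$ and for $[y,z,-1]$. This gives the nine values $-1\le x\le7$.
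\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Consider a triple with distinct entries in $\{-1,\dots,7\}$. Either it has two entries in $I$, or it is a permutation of $[7,y,-1]$ with $y\in I$. It lies in $\Dsc$ by Proposition~\ref{prop:linked}, combined with (C) in the second case. So $[x,y,z]\in\Dsc$ whenever $-1\le x,y,z\le7$.

This range consists of nine consecutive integers. Applying Lemma~\ref{lem:koszul}(1) to each of the three entries in turn, we find that $\Dsc$ contains all triples. In particular it contains $\cO(l)=[l+1,l,l-1]$ for every $l\in\ZZ$. By Section~\ref{sec:exc}, $\Dsc=\DX$.
\end{proof}

\end{document}
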